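\documentclass[10pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\ev}{\varepsilon}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}

\title[The sum-of-squares degree of hypergraph matching]
{The sum-of-squares degree of the hypergraph matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\centerline{\bf Introduction.}
\vskip 1cm

\subsection{Overview}
The complete $q$-uniform hypergraph $K_n^{(q)}$ has $n$ vertices, and its edges are all the sets of $q$ vertices. It has no perfect matching when $q$ does not divide $n$. This statement is the \emph{counting principle modulo $q$}, a standard test for algebraic proof systems [BIKPP]. Its optimization form says that a matching has at most $\lfloor n/q\rfloor$ edges, whereas the linear relaxation has value $n/q$. One asks in which degree the sum-of-squares, or Lasserre, hierarchy first detects the difference. For graphs the exact degree of the counting principle is due to Potechin [P]. For general $q$ it has, to our knowledge, remained undetermined.

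We first describe the algebra of functions on the matchings of a hypergraph. For a class of hypergraphs with many symmetries, which contains $K_n^{(q)}$, we define a linear evaluation on this algebra. It imitates the average over perfect matchings, even when there are none. The main step is to prove that the associated pairing is positive semidefinite. We show that it suffices to consider functions which are invariant or change sign under one transposition. For the latter, fixing the two edges through the transposed vertices lowers the degree by one, at a cost which does not depend on $q$. An interpolation in one variable then shows that the resulting bound is sharp. We obtain the following answer; the terms are defined below.

\begin{thm}\label{main}
Let $n>q\geq 2$, suppose that $q$ does not divide $n$, and put $p=\lfloor n/q\rfloor$.

(A) The least degree of a sum-of-squares refutation of the perfect matching equations of $K_n^{(q)}$ is $p+1$. This degree is attained by a refutation which uses no squares.

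(B) The value of the relaxation of degree $D$ is
$$\nu_D(K_n^{(q)})=\begin{cases} n/q & \text{if } 1\leq D\leq p,\\ p & \text{if } D\geq\max(3,p+1).\end{cases}$$
\end{thm}

Thus squares give no advantage over Nullstellensatz refutations for any modulus, and the hierarchy makes no progress on the linear relaxation before it becomes exact. The complete hypergraphs are also the worst case:

\begin{cor}\label{worst}
Let $q\geq2$ and $n>2q$. The least $D$ for which the relaxation of degree $D$ computes the matching number of every $q$-uniform hypergraph on $n$ vertices is $\lceil n/q\rceil$.
\end{cor}

\subsection{Refutations and relaxations}
Let $H=(V,E)$ be a finite hypergraph with nonempty edges. A matching is a set of pairwise disjoint edges. For $F\subseteq E$ we denote by $\nu(F)$ the largest size of a matching contained in $F$, and we put $\nu(H)=\nu(E)$. To each edge $e$ we attach a variable $x_e$, and we write
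$$x_F=\prod_{e\in F}x_e,\qquad x(F)=\sum_{e\in F}x_e,\qquad s_v=1-\sum_{e\ni v}x_e\quad(v\in V).$$
The \emph{perfect matching equations} of $H$ are
\begin{equation}\label{rel}
x_e^2-x_e=0,\qquad x_ex_{e'}=0\quad(e\neq e',\ e\cap e'\neq\varnothing),
\end{equation}
together with $s_v=0$ for all $v\in V$. A \emph{sum-of-squares refutation of degree $D$} is an identity of real polynomials
$$-1=\sum_i h_ig_i+\sum_j f_j^2,$$
in which the $g_i$ are left sides of these equations and every summand has degree at most $D$. Without the squares it is a \emph{Nullstellensatz refutation}.

The linear relaxation of the maximum matching problem is defined by the nonnegativity of the polynomials $x_e$, $1-x_e$ and $s_v$, which we call the \emph{constraints}. For $D\geq1$, a \emph{pseudo-expectation of degree $D$} is a linear form $L$ on the polynomials of degree at most $D$ with the following properties:
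\begin{itemize}
\item $L(1)=1$, and $L((x_e^2-x_e)h)=0$ whenever $\deg h\leq D-2$.
\item $L(f^2)\geq0$ whenever $2\deg f\leq D$.
\item $L(gf^2)\geq0$ whenever $g$ is a constraint and $1+2\deg f\leq D$.
\end{itemize}
The vectors $(L(x_e))_{e\in E}$ form a convex set $\SOS_D(H)$, and $\nu_D(H)$ is the supremum of $x(E)$ on this set. It contains the incidence vectors of the matchings, so $\nu_D(H)\geq\nu(H)$. If $H$ is $q$-uniform on $n$ vertices, then
\begin{equation}\label{sum}
\sum_{v\in V}s_v=n-q\,x(E),
\end{equation}
and so $\nu_D(H)\leq n/q$.

These sets form the hierarchy of Lasserre [La]; see also [L]. Its levels are numbered in several ways, which is why we use degrees. If level $\ell$ means that the moment matrix and the localizing matrices are indexed by sets of at most $\ell$ edges, then $D=2\ell+1$. In this convention, Theorem \ref{main} says that the inequality $x(E)\leq p$ has Lasserre rank exactly $\lceil p/2\rceil$.

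\subsection{Earlier results}
Stephen and Tun\c{c}el [ST] showed that the inequality $x(E)\leq p$ for the graph $K_{2p+1}$ has rank $p$ in the semidefinite hierarchy of Lov\'asz and Schrijver. Further hierarchies for this graph are studied in [MS], [AT] and [W]. Grigoriev [G] proved a linear lower bound on the sum-of-squares degree for $q=2$. He used a reduction from Tseitin equations, of the kind given in [BGIP]; such reductions lose a constant factor. Potechin [P] obtained the sharp result that degree $(n-1)/2$ does not suffice for $q=2$. The case $q=2$ of Theorem \ref{main} can be deduced from his theorem and from the interpolation argument of Fawzi, Saunderson and Parrilo [FSP], which we also use for the upper bound in part (B). What is new here is the lower bound for $q\geq3$.

Au, Lindzey and Tun\c{c}el [ALT] study the Lov\'asz--Schrijver ranks of hypergraph matching problems. They introduce the coherent configuration of hypergraph matchings, which is in general noncommutative, so that its matrices cannot be diagonalized simultaneously. We need no information about their eigenvalues.

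The closest method is that of [P], which combines symmetry reduction, in the spirit of [GP], with conditioning. It measures a monomial by the number of vertices it mentions. A monomial of degree $k$ can mention $qk$ vertices, and conditioning on each of them can use up an edge. A direct application to $K_n^{(q)}$ therefore reaches only degree about $2n/q^2$. We keep the two ingredients but use them one transposition at a time, and this removes the factor $q/2$. On the Boolean cube, differences of pairs of variables play a similar role in Blekherman's description of symmetric sums of squares; see [LPWY].

For $q\geq3$ our results concern the size of a largest matching. We do not determine the degree in which $\SOS_D(K_n^{(q)})$ equals the whole convex hull of the matchings.

\section{The matching algebra $A(H)$}

\begin{defn}
The \emph{matching algebra} $A(H)$ is the quotient of $\R[x_e:e\in E]$ by the relations \eqref{rel}. We denote by $A_k(H)$ the image of the polynomials of degree at most $k$.
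\end{defn}

\begin{rem}\label{basis}
The relations reduce every monomial either to zero or to $x_M$ for a matching $M$, and no step of the reduction raises the degree. Evaluation at incidence vectors turns an element of $A(H)$ into a function on the set of matchings. The function $x_M$ is the indicator of the matchings containing $M$, and these functions are linearly independent by triangularity. Hence $A(H)$ is the algebra of all real functions on the matchings, and the $x_M$ with $|M|\leq k$ form a basis of $A_k(H)$.

In particular, a polynomial of degree at most $D$ which vanishes on all matchings is a combination of the relations \eqref{rel} in which every summand has degree at most $D$.
\end{rem}

As a function, $s_v$ is the indicator of the matchings which do not cover $v$. Therefore
\begin{equation}\label{cover}
s_vx_M=0\quad\text{in }A(H)\text{ if }M\text{ covers }v.
\end{equation}

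\begin{defn}
For a matching $N$, let $H-N$ be the hypergraph obtained by deleting the vertices covered by $N$ and all edges meeting them. The \emph{restriction} $\rho_N:A(H)\to A(H-N)$ is the algebra homomorphism given on functions by $(\rho_Nf)(M)=f(N\cup M)$. On the basis it is given by
\begin{equation}\label{res}
\rho_N(x_M)=\begin{cases}x_{M\setminus N}&\text{if }M\cup N\text{ is a matching},\\0&\text{otherwise}.\end{cases}
\end{equation}
\end{defn}

The next two statements will give the upper bounds.

\begin{prop}\label{NS}
If a $q$-uniform hypergraph $H$ on $n$ vertices has no perfect matching, then its perfect matching equations have a Nullstellensatz refutation of degree $\nu(H)+1$.
\end{prop}
\begin{proof}
Put $\nu=\nu(H)$ and $P(z)=z(z-1)\cdots(z-\nu)$. Since $\nu<n/q$, we have $P(n/q)\neq0$. Write $P(z)=P(n/q)+(z-n/q)Q(z)$ with $\deg Q=\nu$. By \eqref{sum},
$$P(n/q)=P(x(E))+\frac1q\,Q(x(E))\sum_{v\in V}s_v.$$
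The polynomial $P(x(E))$ vanishes on all matchings. By Remark \ref{basis} it is a combination of the relations \eqref{rel} in degree at most $\nu+1$. Division by $-P(n/q)$ gives the refutation.
\end{proof}

The following lemma is a form of the interpolation on equally spaced points in [FSP].

\begin{lemma}\label{interp}
Let $F\subseteq E$ be nonempty and put $\nu=\nu(F)$. There are sums of squares $\sigma_0,\sigma_1\in\R[z]$, with $\deg\sigma_0\leq\nu+1$ and $\deg\sigma_1\leq\nu$, such that
$$\nu-x(F)=\sigma_0(x(F))+x(F)\,\sigma_1(x(F))\quad\text{in }A(H).$$
\end{lemma}
\begin{proof}
Consider the polynomials
$$\pi(u)=\prod_{i=1}^{\nu}\Bigl(1-\frac ui\Bigr),\qquad \sigma(u)=u\,(1-\pi(u)).$$
Then $\sigma$ has degree $\nu+1$, and $\sigma(u)=u$ for $u=0,1,\dots,\nu$. For $u\leq0$ we have $\pi(u)\geq1$. For $m\leq u\leq m+1$, where $m$ is an integer with $0\leq m<\nu$, we have
$$|\pi(u)|\leq\frac{m!\,(\nu-m)!}{\nu!}\leq1.$$
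Thus $\sigma(u)\geq0$ for all $u\leq\nu$.

If $\nu$ is odd, then $\pi(u)\leq0$ for $u\geq\nu$. So $\sigma$ is nonnegative on $\R$, hence a sum of squares, and we take $\sigma_0(z)=\sigma(\nu-z)$ and $\sigma_1=0$. If $\nu$ is even, then $\sigma(\nu-z)$ has odd degree $\nu+1$ and is nonnegative for $z\geq0$. By the classical description of polynomials nonnegative on a half-line, it equals $\sigma_0+z\sigma_1$ for sums of squares $\sigma_0,\sigma_1$ of degree at most $\nu$.

In both cases $\nu-z=\sigma_0(z)+z\sigma_1(z)$ for $z=0,\dots,\nu$. These are the only values which $x(F)$ takes on matchings.
\end{proof}

\section{The evaluation $\ev$}
The lower bound is no harder to prove when there are several kinds of vertices and edges, so we work in this generality.

\begin{defn}\label{system}
Let $V=V_1\sqcup\dots\sqcup V_r$ be a finite set. The \emph{type} of a subset $S$ is the vector $(|S\cap V_1|,\dots,|S\cap V_r|)\in\N^r$. Let $\mathbf n$ be the type of $V$, and fix distinct nonzero vectors $\alpha_1,\dots,\alpha_b\in\N^r$. Let $E_i$ be the set of all subsets of type $\alpha_i$, and let $H$ be the hypergraph on $V$ with edge set $E_1\cup\dots\cup E_b$. A \emph{weighted system} is a pair $(H,t)$, where $H$ is of this form and $t=(t_1,\dots,t_b)\in\R^b$ satisfies
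$$\sum_{i=1}^b t_i\alpha_i=\mathbf n.$$
\end{defn}

One should think of $t_i$ as the number of edges of type $\alpha_i$ in a fictitious perfect matching. It need not be an integer.

\begin{notation}
We write $\fall{z}{m}=z(z-1)\cdots(z-m+1)$. For vectors, falling powers, factorials and binomial coefficients are the products of their coordinate values. For a matching $M$ we put
$$m(M)=(|M\cap E_1|,\dots,|M\cap E_b|),\qquad c(M)=\sum_i m_i(M)\,\alpha_i.$$
So $c(M)$ is the type of the set covered by $M$. The group $G=S_{V_1}\times\dots\times S_{V_r}$ acts on $A(H)$ and preserves each $A_k(H)$. Two matchings lie in the same $G$-orbit exactly when they have the same vector $m(M)$. Finally, $j$ denotes the vector $(x(E_1),\dots,x(E_b))$.
\end{notation}

\begin{defn}
The \emph{evaluation} of a weighted system $(H,t)$ is the $G$-invariant linear form $\ev:A(H)\to\R$ defined by
\begin{equation}\label{eval}
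\ev(x_M)=\frac{\fall{t}{m(M)}\,\prod_i(\alpha_i!)^{m_i(M)}}{\fall{\mathbf n}{c(M)}}.
\end{equation}
The denominator is positive because $c(M)\leq\mathbf n$ coordinatewise, and $\ev(1)=1$.
\end{defn}

\begin{ex}\label{complete}
For $K_n^{(q)}$ we take $r=b=1$, $\alpha_1=q$ and $t=n/q$. Then
$$\ev(x_M)=\prod_{i=0}^{|M|-1}\binom{n-qi-1}{q-1}^{-1}.$$
If $q$ divides $n$, this is the probability that a uniform perfect matching contains $M$. For $q=2$ it is the pseudo-expectation used in [P].
\end{ex}

For every matching $N$, the pair $(H-N,\,t-m(N))$ is again a weighted system. We denote its evaluation by $\ev_N$.

\begin{lemma}\label{cond}
For every $f\in A(H)$ we have $\ev(x_Nf)=\ev(x_N)\,\ev_N(\rho_Nf)$.
\end{lemma}
\begin{proof}
We may take $f=x_M$. If $M\cup N$ is not a matching, both sides vanish. Otherwise $x_Nx_M=x_{N\cup M}$ and $\rho_Nx_M=x_{M\setminus N}$. The assertion then follows from \eqref{eval} and the identity $\fall{z}{a+a'}=\fall{z}{a}\,\fall{(z-a)}{a'}$, applied to the coordinates of $t$ and of $\mathbf n$.
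\end{proof}

\begin{lemma}\label{prop}
Let $D\geq1$ be an integer, and suppose that $t_i\geq D$ for all $i$.

(a) We have $\ev(x_N)>0$ for every matching $N$ with $|N|\leq D$.

(b) We have $\ev(\psi(j))=\psi(t)$ for every polynomial $\psi$ of degree at most $D$ in $b$ variables.

(c) We have $\ev(s_vh)=0$ for all $v\in V$ and $h\in A_{D-1}(H)$.
\end{lemma}
\begin{proof}
Part (a) is clear from \eqref{eval}.

For (b), let $m\in\N^b$. As functions on matchings,
\begin{equation}\label{orbit}
\binom{j}{m}=\sum_{M:\ m(M)=m}x_M,
\end{equation}
since both sides count the submatchings with $m_i$ edges of type $\alpha_i$ for each $i$. Suppose that $\sum m_i\leq D$. Then $m\leq t$, so $c=\sum m_i\alpha_i$ satisfies $c\leq\mathbf n$. The number of terms in \eqref{orbit} is
$$\frac{\fall{\mathbf n}{c}}{m!\,\prod_i(\alpha_i!)^{m_i}}.$$
Hence $\ev\bigl(\binom jm\bigr)=\binom tm$. These binomial coefficients span the polynomials of degree at most $D$.

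For (c), first take $h=1$, and let $v\in V_a$. Write $\alpha_{i,a}$ for the $a$-th coordinate of $\alpha_i$. By $G$-invariance and part (b),
$$|V_a|\,\ev(s_v)=\ev\Bigl(\sum_{w\in V_a}s_w\Bigr)=|V_a|-\sum_i\alpha_{i,a}\,\ev(j_i)=|V_a|-\sum_i\alpha_{i,a}t_i=0.$$
This used only that all $t_i\geq1$. Now take $h=x_M$ with $|M|\leq D-1$. If $M$ covers $v$, we apply \eqref{cover}. Otherwise $\rho_M(s_v)$ is the polynomial $s_v$ of the hypergraph $H-M$, whose weights $t_i-m_i(M)$ are at least $1$. Lemma \ref{cond} and the first case give $\ev(s_vx_M)=0$.
\end{proof}

\section{The pairing $A_k(H)\times A_k(H)$}
We now study the symmetric bilinear form $(f,g)\mapsto\ev(fg)$.

\begin{thm}\label{psd}
Let $(H,t)$ be a weighted system and let $k\geq0$. If $t_i\geq2k$ for all $i$, then $\ev(f^2)\geq0$ for all $f\in A_k(H)$.
\end{thm}
\begin{proof}
We argue by induction on $k$, for all weighted systems at once. The case $k=0$ is clear. Let $k\geq1$; Lemma \ref{prop} is then available with $D=2k$. We treat two kinds of elements, and then show that they suffice.

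\begin{lemma}\label{inv}
If $f\in A_k(H)$ is $G$-invariant, then $\ev(f^2)\geq0$.
\end{lemma}
\begin{proof}
The element $f$ is a combination of the orbit sums \eqref{orbit} with $\sum m_i\leq k$. Hence $f=\psi(j)$ for a polynomial $\psi$ of degree at most $k$. Lemma \ref{prop}(b) gives $\ev(f^2)=\psi(t)^2$.
\end{proof}

\begin{lemma}\label{anti}
Let $\tau=(v\ w)$ be a transposition in $G$. If $f\in A_k(H)$ satisfies $\tau f=-f$, then $\ev(f^2)\geq0$.
\end{lemma}
\begin{proof}
Expand $f$ in the basis $x_M$. A matching fixed by $\tau$ has coefficient zero. Every matching $M$ which occurs in $f$ therefore has two properties:
\begin{itemize}
\item[(i)] $M$ covers at least one of $v$ and $w$.
\item[(ii)] No edge of $M$ contains both $v$ and $w$.
\end{itemize}
By (i) and \eqref{cover}, we have $s_vs_wf=0$.

We claim that $\ev(s_wf^2)=0$. Let $f_0$ be the part of $f$ supported on the matchings which do not cover $w$. By \eqref{cover} we have $s_wf=s_wf_0$, and so $s_wf^2=s_wf_0^2$. All matchings occurring in $f_0$ cover $v$, by (i). If the product of two of the corresponding monomials is nonzero, the two matchings share their edge through $v$. It follows that $f_0^2\in A_{2k-1}(H)$, and Lemma \ref{prop}(c) proves the claim. In the same way $\ev(s_vf^2)=0$. Consequently
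$$\ev(f^2)=\ev\bigl((1-s_v)(1-s_w)f^2\bigr).$$

In $A(H)$ we have
$$(1-s_v)(1-s_w)=\sum_{e\ni v}\sum_{e'\ni w}x_ex_{e'}=\sum_Nx_N,$$
where $N$ consists either of one edge containing both $v$ and $w$, or of two disjoint edges, one through $v$ and one through $w$. By Lemma \ref{cond},
\begin{equation}\label{rec}
\ev(f^2)=\sum_N\ev(x_N)\,\ev_N\bigl((\rho_Nf)^2\bigr).
\end{equation}
The coefficients $\ev(x_N)$ are positive by Lemma \ref{prop}(a).

Let $M$ occur in $f$. By (i), it has an edge $e$ through $v$ or $w$. If $M\cup N$ is a matching, then $e$ belongs to $N$. When $N$ has one edge, this contradicts (ii), so $\rho_Nf=0$. When $N$ has two edges, it gives $|M\setminus N|\leq k-1$, so that $\rho_Nf\in A_{k-1}(H-N)$ by \eqref{res}. The weights of $H-N$ are at least $2k-2$. By the induction hypothesis, every term of \eqref{rec} is nonnegative.
\end{proof}

To finish the proof, give $A_k(H)$ the inner product for which the $x_M$ are orthonormal. The form $\ev(fg)$ is represented by a self-adjoint operator which commutes with $G$. Suppose that this operator has a negative eigenvalue, and let $W$ be the corresponding eigenspace. Then $W$ is $G$-stable, and $\ev(f^2)<0$ for all nonzero $f\in W$.

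Choose a nonzero $g\in W$. If every transposition in $G$ fixes $g$, then $g$ is $G$-invariant, which contradicts Lemma \ref{inv}. Otherwise there is a transposition $\tau\in G$ for which $f=g-\tau g$ is nonzero. This element lies in $W$ and satisfies $\tau f=-f$, which contradicts Lemma \ref{anti}.
\end{proof}

We regard $\ev$ also as a linear form on the polynomial ring. It vanishes on all multiples of the relations \eqref{rel}.

\begin{cor}\label{lower}
Let $(H,t)$ be a weighted system with $t_i\geq D\geq1$ for all $i$. If $g$ is a product of $\ell\geq0$ constraints and $\ell+2\deg f\leq D$, then $\ev(gf^2)\geq0$. In particular, $\ev$ is a pseudo-expectation of degree $D$, and the perfect matching equations of $H$ have no sum-of-squares refutation of degree $D$.
\end{cor}
\begin{proof}
For any $v\in e$ we have
$$1-x_e=s_v+\sum_{e'\ni v,\ e'\neq e}x_{e'}.$$
So we may assume that every factor of $g$ is of the form $x_e$ or $s_v$. If some factor is $s_v$, then $\ev(gf^2)=0$ by Lemma \ref{prop}(c). Otherwise the image of $g$ in $A(H)$ is zero, or it is $x_N$ for a matching with $|N|\leq\ell$. In the latter case
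$$\ev(gf^2)=\ev(x_N)\,\ev_N\bigl((\rho_Nf)^2\bigr).$$
The first factor is positive. The second is nonnegative by Theorem \ref{psd}, since restriction does not raise degrees and the weights of $H-N$ are at least $D-\ell\geq2\deg f$.

Finally, apply $\ev$ to a refutation of degree $D$. The terms $h_ig_i$ are sent to zero and the squares to nonnegative numbers. This would give $-1\geq0$.
\end{proof}

\begin{rem}\label{zero}
A linear form for a subhypergraph extends to the whole hypergraph by setting the additional variables equal to zero. This operation preserves pseudo-expectations. If the two hypergraphs have the same vertex set, the same substitution turns a refutation for the larger one into a refutation for the smaller one. The lower bound of Corollary \ref{lower} therefore holds for every hypergraph on $V$ which contains $H$.
\end{rem}

\begin{ex}
The method also applies to parity obstructions when $q$ divides $n$. Let $V=X\sqcup Y$ have $n$ elements, with $|X|$ odd and $n/3\leq|X|\leq n/2$. Take as edges the $q$-sets which meet $X$ in an even number of vertices. There is no perfect matching. Put $a=2\lfloor q/2\rfloor$, so that $2q/3\leq a\leq q$. The edges of types $(a,q-a)$ and $(0,q)$ form a weighted system with
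$$t_1=\frac{|X|}{a}\geq\frac{n}{3q},\qquad t_2=\frac nq-\frac{|X|}{a}\geq\frac{n}{4q}.$$
By Remark \ref{zero} and Proposition \ref{NS}, the least degree of a refutation is greater than $n/(4q)$ and at most $\lceil n/q\rceil$.
\end{ex}

\section{The relaxation $\SOS_D(H)$}
In this section $H$ is again an arbitrary hypergraph. The definition of a pseudo-expectation does not impose the relations $x_ex_{e'}=0$. To use Lemma \ref{interp}, we first recall why they follow from the constraints.

\begin{lemma}\label{factor}
Every pseudo-expectation $L$ of degree $D\geq3$ factors through $A_D(H)$.
\end{lemma}
\begin{proof}
By Remark \ref{basis}, it is enough to show that $L(x_S)=0$ whenever $|S|\leq D$ and $S$ contains distinct edges $e,e'$ with a common vertex $v$. Put $\ell=\lfloor(D-1)/2\rfloor\geq1$. Write $S=\{e'\}\cup B\cup C$, where $e\in B$, $|B|\leq\ell$ and $|C|\leq D-1-\ell$. Since $L(x_ex_B^2)=L(x_B^2)$, we have
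$$0\leq L(s_vx_B^2)=-\sum_{e''\ni v,\ e''\neq e}L(x_{e''}x_B^2).$$
Each $L(x_{e''}x_B^2)$ is nonnegative, so all of them vanish. In particular $L(x_{e'}x_B^2)=0$.

If $D=2\ell+1$, the form $(f,g)\mapsto L(x_{e'}fg)$ is positive semidefinite on the polynomials of degree at most $\ell$, and $x_B$ is a null vector. The Cauchy--Schwarz inequality gives $L(x_{e'}x_Bx_C)=0$. If $D=2\ell+2$, the form $L(fg)$ is positive semidefinite in degree at most $\ell+1$, and $x_{e'}x_B$ is a null vector. The conclusion is the same.
\end{proof}

\begin{prop}\label{upper}
Let $F\subseteq E$. If $D\geq\max(3,\nu(F)+1)$, then $x(F)\leq\nu(F)$ on $\SOS_D(H)$.
\end{prop}
\begin{proof}
We may assume that $F$ is nonempty. By Lemma \ref{factor}, a pseudo-expectation $L$ of degree $D$ takes the same value on the two sides of the identity in Lemma \ref{interp}. The right side is a sum of terms $f^2$ and $x_ef^2$, each of degree at most $\nu(F)+1$. Hence $L(\nu(F)-x(F))\geq0$.
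\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the weighted system of Example \ref{complete}. Its only weight is $n/q>p$. By Corollary \ref{lower} there is no refutation of degree $p$. Since $\nu(K_n^{(q)})=p$, Proposition \ref{NS} gives a Nullstellensatz refutation of degree $p+1$. This proves (A).

For $1\leq D\leq p$, the evaluation $\ev$ is a pseudo-expectation of degree $D$, and $\ev(x(E))=n/q$ by Lemma \ref{prop}(b). Together with \eqref{sum}, this gives $\nu_D(K_n^{(q)})=n/q$. For $D\geq\max(3,p+1)$, Proposition \ref{upper} gives $\nu_D(K_n^{(q)})=p$. This proves (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{worst}]
Let $D=\lceil n/q\rceil$, which is at least $3$, and let $H$ be $q$-uniform on $n$ vertices. If $\nu(H)\leq D-1$, then $\nu_D(H)=\nu(H)$ by Proposition \ref{upper}. Otherwise $\nu(H)=n/q$, and the same equality follows from \eqref{sum}.

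If $1\leq D<\lceil n/q\rceil$, then $qD+1\leq n$. Let $H$ consist of $K_{qD+1}^{(q)}$ and isolated vertices. Then $\nu(H)=D$, whereas $\nu_D(H)=D+1/q$ by Theorem \ref{main}.
\end{proof}

\begin{rem}
Strengthening the linear relaxation by inequalities with a small right side changes little. Suppose that all inequalities $x(F)\leq\nu(F)$ with $\nu(F)\leq a$ are added to the constraints of $K_n^{(q)}$. For $a=1$ these are the inequalities given by intersecting families. By Lemma \ref{interp} and Corollary \ref{lower},
$$\ev\bigl((\nu(F)-x(F))f^2\bigr)\geq0\qquad\text{whenever }\nu(F)+1+2\deg f\leq p.$$
The value of the strengthened relaxation is therefore still $n/q$ in every degree $1\leq D\leq p-a$.
\end{rem}

For graphs, the inequalities of Proposition \ref{upper} describe the whole matching polytope $P(H)$, the convex hull of the incidence vectors of the matchings. We record the consequence, which also follows from the earlier work on $q=2$ mentioned in the introduction.

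\begin{cor}
Let $D\geq3$. For every graph $H$ we have
$$\SOS_D(H)\subseteq\Bigl(1+\frac1{2D}\Bigr)P(H),$$
and the factor is best possible. Moreover, $\SOS_D(K_n)=P(K_n)$ if and only if $n\leq2D$.
\end{cor}
\begin{proof}
By the theorem of Edmonds [E], the polytope $P(H)$ is defined by $x_e\geq0$, $s_v\geq0$ and
$$x(E[S])\leq\frac{|S|-1}{2}\qquad\text{for all }S\subseteq V\text{ of odd size},$$
where $E[S]$ is the set of edges inside $S$. Let $x\in\SOS_D(H)$. By Proposition \ref{upper}, it satisfies these inequalities for $|S|\leq2D-1$. This gives $\SOS_D(K_n)=P(K_n)$ for $n\leq2D$. For $|S|\geq2D+1$, the constraints $s_v\geq0$ give
$$\frac{2D}{2D+1}\,x(E[S])\leq\frac{2D}{2D+1}\cdot\frac{|S|}{2}\leq\frac{|S|-1}{2}.$$
Hence $\frac{2D}{2D+1}x\in P(H)$. On the other hand, $\nu_D(K_{2D+1})=D+\frac12$ by Theorem \ref{main}, so the factor cannot be improved. Extending the corresponding pseudo-expectation by zero gives a point of $\SOS_D(K_n)$ outside $P(K_n)$ for every $n\geq2D+1$.
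\end{proof}

\end{document}
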